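\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\EFRF}{EFRF}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\RiSt}{RiSt}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}

\title[A short construction of Frattini embeddings]{A short construction of Frattini embeddings into branch groups}
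\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bishop and Schesler that each finitely generated residually finite group has a Frattini embedding into a finitely generated branch group, and that this can be done effectively.
It follows that a finitely generated branch group can have solvable word problem and unsolvable conjugacy problem.
We also show that the effectiveness hypothesis in their theorem is necessary, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Of the decision problems posed by Dehn~\cite{Dehn}, the word problem is a special case of the conjugacy problem, and for many classical branch groups both turn out to be solvable.
Wilson and Zalesskii~\cite{WZ} solved the conjugacy problem in certain branch $p$-groups with $p$ odd.
Leonov~\cite{Leonov} and Rozhkov~\cite{Rozhkov} solved it in the Grigorchuk group, and Grigorchuk and Wilson~\cite{GW} treated a wide class of groups of branch type.
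Bartholdi, Grigorchuk, and \v{S}uni\'{k}~\cite[Question~5]{BGS} asked whether a branch group with solvable word problem always has solvable conjugacy problem.
This was settled by Bishop and Schesler~\cite{BS}.

\begin{theoremx}[Bishop--Schesler]\label{thm:A}
There is a finitely generated branch group in which the word problem is solvable but the conjugacy problem is not.
\end{theoremx}

They start from a theorem of Miller~\cite[Theorem~9 on p.~31]{Miller}: there is a finitely presented residually finite group with unsolvable conjugacy problem.
They then place this group in a branch group by a \emph{Frattini embedding}, that is, by an injective homomorphism that sends non-conjugate elements to non-conjugate elements.
The word problem is controlled by an effective form of residual finiteness called $\EFRF^{+}$, see Definition~\ref{def:efrf}.

\begin{theoremx}[Bishop--Schesler]\label{thm:B}
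Let $G$ be a finitely generated residually finite group.
Then $G$ has a Frattini embedding into a finitely generated branch group $\Gamma$.
If $G$ is recursively presented and $\EFRF^{+}$, then one can arrange that $\Gamma$ has both of these properties and has solvable word problem.
\end{theoremx}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:B}, and hence of Theorem~\ref{thm:A}.
The simplification comes from a different group $\Gamma$.
In~\cite{BS} the group is generated by rooted automorphisms and by directed automorphisms with three kinds of non-trivial sections.
Conjugacy is handled there by an induction, with several cases, on the length of a conjugator in a free product, and the word problem by a separate estimate for the level at which a word first acts.
Our generators all follow one rule: \emph{permute the first letter that differs from $x$}.
Here $x$ is one of seven fixed letters, and $x=0$ is reserved for $G$.
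Such a generator has only one non-trivial section on each level, namely a copy of itself.
It follows that every deep section of an element of $\Gamma$ along the ray $000\cdots$ is a copy of an element of $G$.
A conjugator in $G$ can therefore be read off from a single section of a conjugator in $\Gamma$, and the same computation of sections solves the word problem.
No result from~\cite{BS} is used, and Miller's theorem enters only in Theorem~\ref{thm:A}.

The ingredients have a history.
Generators of this shape, and the way in which we extract rooted automorphisms from them, go back to P.\,M.~Neumann~\cite{Neumann}; for trivial $G$ our group is a variant of his example.
A related commutator trick is due to Grigorchuk and Segal, see~\cite[Lemma~4]{Segal}.
Our alphabets, and the use of $3$-cycles to generate their alternating groups, are adapted from Kionke and Schesler~\cite{KS}, who embedded finitely generated residually finite groups in branch groups.
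Halving the length of a word by passing to sections is Grigorchuk's contraction argument~\cite{Grigorchuk}.
It is also used in~\cite{BS}, and Petschick~\cite{Petschick} uses it to recover subgroups of an embedded group from deep sections.

Bishop and Schesler ask in~\cite[Question~1.1]{BS} whether a solvable word problem is enough for a finitely generated residually finite group to embed in a finitely generated branch group with solvable word problem.
The last section, which is not needed for Theorems~\ref{thm:A} and~\ref{thm:B}, gives a negative answer by way of the following result.

\begin{theoremx}\label{thm:C}
Every finitely generated branch group with solvable word problem is $\EFRF^{+}$.
\end{theoremx}

\subsection*{Notation}
We put $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$.
Groups act on the left.
The neutral element is denoted by $e$, or by $\id$ in a group of automorphisms.
For a letter $x$, the word consisting of $n$ copies of $x$ is denoted by $x^n$.

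\section{Effective residual finiteness}

\noindent Let $G$ be a group with a finite symmetric generating set $S$.
An algorithm specifies a homomorphism from $G$ onto a finite group by giving the multiplication table of that group and the images of the elements of $S$.
The following notion is due to Rauzy~\cite{Rauzy}; we use it in the form given in~\cite{BS}.

\begin{definition}\label{def:efrf}
The group $G$ is $\EFRF^{+}$ if some algorithm behaves as follows on a word $w$ over $S$.
If $w=e$ in $G$, it runs forever.
Otherwise it returns a homomorphism $f_w$ from $G$ onto a finite group with $f_w(w)\neq e$.
\end{definition}

A finitely presented residually finite group is $\EFRF^{+}$, by McKinsey's algorithm~\cite{McKinsey}: run through all maps $S\to\Sym(m)$, $m\in\N$, until one of them satisfies the defining relations and does not kill $w$.
We need one routine fact, which also appears in~\cite[Section~2]{BS}.

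\begin{lemma}\label{lem:chain}
Let $G$ be recursively presented and $\EFRF^{+}$.
Then $G$ has solvable word problem, and there are finite index normal subgroups $N_1\geq N_2\geq\cdots$ with trivial intersection such that $G\to G/N_n$ can be computed from $n$.
\end{lemma}

\begin{proof}
To decide whether $w=e$, enumerate the trivial words while running the algorithm of Definition~\ref{def:efrf} on $w$.
Let $N_n$ be the kernel of the product of the maps $f_w$, taken over the words $w\neq e$ of length at most $n$.
This product can be computed, and so can its image $G/N_n$.
\end{proof}

\section{Automorphisms of rooted trees}

\subsection{Sections}
Let $(X_n)_{n\in\N}$ be finite alphabets with at least two letters each.
For $\ell\in\N_0$, let $\T_\ell$ be the rooted tree of finite words $a_{\ell+1}\cdots a_{\ell+n}$ with $a_i\in X_i$.
The words of length $n$ form its $n$th \emph{level}.
The \emph{section} of $\alpha\in\Aut(\T_\ell)$ at a vertex $v$ of level $n$ is the element $\alpha|_v\in\Aut(\T_{\ell+n})$ defined by $\alpha(vw)=\alpha(v)\,\alpha|_v(w)$.
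Sections satisfy
\begin{equation}\label{eq:product}
(\alpha\beta)|_v=\alpha|_{\beta(v)}\,\beta|_v
\qquad\text{and}\qquad
\alpha|_{uv}=(\alpha|_u)|_v .
\end{equation}
Conversely, for $\alpha\in\Aut(\T_{\ell+n})$ we let $v*\alpha\in\Aut(\T_\ell)$ send $vw$ to $v\alpha(w)$ and fix all words that do not begin with $v$.
For distinct vertices $u,v$ of the same level, $u*\alpha$ and $v*\beta$ commute.
A permutation $\sigma$ of $X_{\ell+1}$ defines the \emph{rooted} automorphism $\widehat\sigma\colon aw\mapsto\sigma(a)w$ of $\T_\ell$, and
\begin{equation}\label{eq:move}
\widehat\sigma\,(a*\alpha)\,\widehat\sigma^{-1}=\sigma(a)*\alpha
\qquad\text{for } a\in X_{\ell+1}.
\end{equation}

\subsection{Branch groups}
Let $\Gamma\leq\Aut(\T_0)$, and let $\St_\Gamma(n)$ be the kernel of its action on level $n$.
The \emph{rigid stabilizer} $\RiSt_\Gamma(v)$ consists of the elements of $\Gamma$ of the form $v*\alpha$.
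The rigid stabilizers of the vertices of level $n$ generate their direct product, denoted by $\RiSt_\Gamma(n)$.
We call $\Gamma$, and any group isomorphic to it, a \emph{branch group} if $\Gamma$ is transitive on every level and every $\RiSt_\Gamma(n)$ has finite index in $\Gamma$.

\section{Constructing the branch group}

\noindent Fix a finitely generated residually finite group $G$, together with finite index normal subgroups $N_1\geq N_2\geq\cdots$ whose intersection is trivial.

\subsection{The generators}
We use the alphabets
\[
X_n\defeq\{0,1,2,3,4\}\sqcup\bigl(G/N_n\times\{5,6\}\bigr).
\]
Writing $5$ and $6$ for the letters $(eN_n,5)$ and $(eN_n,6)$, we regard $F\defeq\{0,1,\ldots,6\}$ as a subset of every $X_n$.
To the letters of $F$ we attach the groups
\[
H_0\defeq G
\qquad\text{and}\qquad
H_x\defeq\Alt(F\setminus\{x\})\quad\text{for } 1\leq x\leq 6 .
\]
The group $H_0$ acts on $X_n$ by fixing $0,\ldots,4$ and by left multiplication on both copies of $G/N_n$.
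Since there are two copies, it acts by even permutations.
The other groups $H_x$ act on $X_n$ by permuting $F$ and fixing the remaining letters.
Thus, for every $x\in F$, the group $H_x$ acts on $X_n$ by even permutations that fix $x$.

For $h\in H_x$ and $\ell\in\N_0$, let $\delta_{x,\ell}(h)\in\Aut(\T_\ell)$ apply $h$ to the first letter of a word that differs from $x$, if there is one, and leave all other letters unchanged.
The new letter again differs from $x$, so $\delta_{x,\ell}\colon H_x\to\Aut(\T_\ell)$ is a homomorphism.
It is injective, because only the neutral element of $H_x$ acts trivially on all $X_n$ with $n>\ell$.
Directly from the definition, $\delta_{x,\ell}(h)$ fixes the words $x^n$, and for $v$ of level $n$ we have
\begin{equation}\label{eq:sections}
\delta_{x,\ell}(h)|_v=
\begin{cases}
\delta_{x,\ell+n}(h)&\text{if } v=x^n,\\
\id&\text{otherwise.}
\end{cases}
\end{equation}
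In particular, if $\widehat h$ is the rooted automorphism given by the action of $h$ on $X_{\ell+1}$, then
\begin{equation}\label{eq:recursion}
\delta_{x,\ell}(h)=\widehat h\cdot\bigl(x*\delta_{x,\ell+1}(h)\bigr).
\end{equation}

\subsection{The group \texorpdfstring{$\Gamma$}{Gamma}}
We define
\[
D_\ell\defeq\bigcup_{x\in F}\delta_{x,\ell}(H_x),
\qquad
\Gamma_\ell\defeq\langle D_\ell\rangle,
\qquad
\Gamma\defeq\Gamma_0,
\qquad
\iota\defeq\delta_{0,0}\colon G\to\Gamma .
\]
The group $\Gamma$ is generated by $\iota(G)$ and six finite groups, so it is finitely generated.

\begin{lemma}\label{lem:rooted}
The group $\Gamma_\ell$ contains $\widehat\sigma$ for every $\sigma\in\Alt(X_{\ell+1})$.
\end{lemma}

\begin{proof}
Let $x,y\in\{1,\ldots,6\}$ be distinct, and let $h,k\in H_x\cap H_y=\Alt(F\setminus\{x,y\})$.
The elements $x*\delta_{x,\ell+1}(h)$ and $y*\delta_{y,\ell+1}(k)$ commute with each other and, by~\eqref{eq:move}, with $\widehat h$ and $\widehat k$.
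Hence~\eqref{eq:recursion} gives
\[
[\delta_{x,\ell}(h),\delta_{y,\ell}(k)]=[\widehat h,\widehat k].
\]
As $H_x\cap H_y\cong\Alt(5)$ is perfect, $\Gamma_\ell$ contains $\widehat\sigma$ for all $\sigma\in H_x\cap H_y$.
Every $3$-cycle on $F$ lies in such an intersection.

Now let $\sigma=(1\ 2\ z)$ with $z\in\{5,6\}$, and let $g\in G$.
Since $\sigma$ fixes $0$, equations~\eqref{eq:move} and~\eqref{eq:recursion} show that conjugation by $\delta_{0,\ell}(g)$ takes $\widehat\sigma$ to the rooted automorphism given by $(1\ 2\ g(z))$.
Every letter outside $F$ has the form $g(5)$ or $g(6)$.
So $\Gamma_\ell$ contains the rooted automorphisms of all $3$-cycles $(1\ 2\ a)$ with $a\in X_{\ell+1}\setminus\{1,2\}$, and these $3$-cycles generate $\Alt(X_{\ell+1})$.
\end{proof}

\begin{proposition}\label{prop:branch}
The group $\Gamma$ is a branch group.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rooted} and~\eqref{eq:recursion}, the group $\Gamma_\ell$ contains $x*\delta_{x,\ell+1}(h)$ for all $x\in F$ and $h\in H_x$.
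Conjugating by rooted automorphisms, we may replace the letter in front of $*$ by any $a\in X_{\ell+1}$.
Thus $a*\Gamma_{\ell+1}\leq\Gamma_\ell$, and by induction $v*\Gamma_n\leq\Gamma$ for every $v\in\T_0$ of level $n$.

In particular, $\Gamma$ contains $v*\widehat\sigma$ for all $\sigma\in\Alt(X_{n+1})$.
These elements allow us to change the letters of a word one at a time, so $\Gamma$ is transitive on every level.
By~\eqref{eq:product} and~\eqref{eq:sections}, the sections of any $\gamma\in\Gamma$ on level $n$ lie in $\Gamma_n$.
If $\gamma\in\St_\Gamma(n)$, then $\gamma$ is the product of the elements $v*(\gamma|_v)\in\RiSt_\Gamma(v)$ over all $v$ of level $n$.
Hence $\RiSt_\Gamma(n)=\St_\Gamma(n)$, which has finite index.
\end{proof}

\section{Preservation of conjugacy}

\begin{lemma}\label{lem:contraction}
If $\gamma$ is a product of at most $2^n$ elements of $D_0$, then $\gamma|_v\in D_n$ for every vertex $v$ of level $n$.
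\end{lemma}

\begin{proof}
Let $\alpha=\delta_{x,\ell}(h)$ and $\beta=\delta_{y,\ell}(k)$, and let $a\in X_{\ell+1}$.
Since $\beta$ fixes $y$, equations~\eqref{eq:product} and~\eqref{eq:sections} give
\begin{equation}\label{eq:pair}
(\alpha\beta)|_a=
\begin{cases}
\delta_{x,\ell+1}(hk)&\text{if } a=y=x,\\
\delta_{y,\ell+1}(k)&\text{if } a=y\neq x,\\
\delta_{x,\ell+1}(h)&\text{if } a\neq y\text{ and }\beta(a)=x,\\
\id&\text{otherwise.}
\end{cases}
\end{equation}
In each case $(\alpha\beta)|_a\in D_{\ell+1}$.
Grouping factors in pairs, we see that a first level section of a product of $2m$ elements of $D_\ell$ is a product of $m$ elements of $D_{\ell+1}$.
Pad the given product with copies of $\id$ to length $2^n$ and apply this $n$ times.
\end{proof}

\begin{proposition}\label{prop:frattini}
The map $\iota\colon G\to\Gamma$ is a Frattini embedding.
\end{proposition}

\begin{proof}
Let $\gamma\,\iota(g)=\iota(k)\,\gamma$ with $g,k\in G$ and $\gamma\in\Gamma$.
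We must show that $g$ and $k$ are conjugate in $G$.
As $\iota$ is injective, we may assume that $g\neq e$.
By Lemma~\ref{lem:contraction} there is an $n\in\N$ such that the section of $\gamma$ at $0^{n-1}$ lies in $D_{n-1}$.
By~\eqref{eq:sections}, the section of $\gamma$ at $v\defeq 0^n$ is then $\delta_{0,n}(c)$ for some $c\in G$, possibly $c=e$.
Since $\iota(g)$ fixes $v$, taking sections at $v$ in $\gamma\,\iota(g)=\iota(k)\,\gamma$ yields
\[
\delta_{0,n}(cgc^{-1})=\iota(k)|_{\gamma(v)} .
\]
The left side is non-trivial, so by~\eqref{eq:sections} the right side is $\delta_{0,n}(k)$.
As $\delta_{0,n}$ is injective, $cgc^{-1}=k$.
\end{proof}

\section{Preservation of the algorithmic properties}

\begin{proposition}\label{prop:effective}
Let $G$ be recursively presented and $\EFRF^{+}$, and choose the subgroups $N_n$ as in Lemma~\ref{lem:chain}.
Then $\Gamma$ is $\EFRF^{+}$ and has solvable word problem.
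In particular, $\Gamma$ is recursively presented.
\end{proposition}

\begin{proof}
Fix finite symmetric generating sets of the groups $H_x$, and generate $\Gamma$ by their images.
The alphabets $X_n$ and the actions of the groups $H_x$ on them can be computed from $n$.
Hence so can the action of $\Gamma$ on level $n$.
Let $w$ be a word in the generators, representing $\gamma\in\Gamma$.

For $\EFRF^{+}$, search for a level on which $\gamma$ acts non-trivially, and return the homomorphism from $\Gamma$ onto the permutation group that it induces on this level.
The search ends if and only if $\gamma\neq\id$.

For the word problem, choose $n$ such that $w$ has length at most $2^n$.
Then $\gamma=\id$ if and only if $\gamma$ acts trivially on level $n$ and $\gamma|_v=\id$ for all $v$ of level $n$.
We can check the first condition.
For each $v$, repeated use of~\eqref{eq:pair}, as in the proof of Lemma~\ref{lem:contraction}, computes a letter $x\in F$ and a word for an element $h\in H_x$ with $\gamma|_v=\delta_{x,n}(h)$.
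This section is trivial if and only if $h=e$.
We can decide this, because $H_x$ is either finite or equal to $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combine Propositions~\ref{prop:branch}, \ref{prop:frattini}, and~\ref{prop:effective}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $G$ be Miller's finitely presented residually finite group with unsolvable conjugacy problem.
It is recursively presented and $\EFRF^{+}$, so Theorem~\ref{thm:B} gives a Frattini embedding $\iota$ of $G$ into a finitely generated branch group $\Gamma$ with solvable word problem.
Substituting $\iota(s)$ for each generator $s$ of $G$ reduces the conjugacy problem of $G$ to that of $\Gamma$, which is therefore unsolvable.
\end{proof}

\section{Necessity of effective residual finiteness}

\noindent The action of a branch group on a level can be recovered from its conjugation action on rigid stabilizers.
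This is the idea behind Wilson's structure theory~\cite{Wilson}, and we observe that it is effective.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\Lambda\leq\Aut(\T_0)$ be a branch group with finite symmetric generating set $\Sigma$ and solvable word problem, where the alphabets are now arbitrary.
A \emph{certificate} consists of finitely many finite sets of words over $\Sigma$, generating subgroups $R_1,\ldots,R_m$, and of permutations $\sigma_s\in\Sym(m)$ for $s\in\Sigma$, such that
\begin{enumerate}
\item each $R_i$ is non-abelian, and $[R_i,R_j]$ is trivial for $i\neq j$;
\item $sR_is^{-1}=R_{\sigma_s(i)}$ for all $s$ and $i$.
\end{enumerate}
Condition~(1) is decidable.
If~(2) holds, we can confirm it by searching for expressions of the generators of each side in those of the other.
So the certificates can be enumerated.
The groups $R_i$ are pairwise distinct by~(1), and hence~(2) shows that $s\mapsto\sigma_s$ extends to a homomorphism $\Lambda\to\Sym(m)$.
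Given a word $w$, we search for a certificate whose homomorphism does not kill $w$, and return this homomorphism as a map onto its image.
If $w$ is trivial, the search does not end.

Otherwise $w$ moves a vertex of some level $n$.
It suffices to show that the groups $\RiSt_\Lambda(v)$, with $v$ of level $n$, form a certificate.
They commute pairwise, and $\Lambda$ permutes them by conjugation as it permutes the vertices.
They are finitely generated, being direct factors of the finite index subgroup $\RiSt_\Lambda(n)$.
It remains to see that they are non-abelian.
Since $\Lambda$ is transitive on every level, it is infinite, and the branch property then makes the rigid stabilizer of every vertex non-trivial.
Choose $\id\neq\alpha\in\RiSt_\Lambda(v)$, a vertex $u$ moved by $\alpha$, and $\id\neq\beta\in\RiSt_\Lambda(u)\leq\RiSt_\Lambda(v)$.
Then $\alpha\beta\alpha^{-1}$ lies in $\RiSt_\Lambda(\alpha(u))$ and so differs from $\beta$.
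\end{proof}

\begin{corollary}
A finitely generated group embeds in a finitely generated branch group with solvable word problem if and only if it is recursively presented and $\EFRF^{+}$.
Some finitely generated residually finite group with solvable word problem has no such embedding.
\end{corollary}

\begin{proof}
Solvability of the word problem and $\EFRF^{+}$ both pass to finitely generated subgroups, so the first claim follows from Theorems~\ref{thm:B} and~\ref{thm:C}.
By~\cite[Theorem~2]{Rauzy}, there is a finitely generated residually finite group with solvable word problem for which no algorithm produces, from each non-trivial word, a homomorphism to a finite group that does not kill it.
This group is not $\EFRF^{+}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS}
L.~Bartholdi, R.\,I.~Grigorchuk, and Z.~\v{S}uni\'{k},
\emph{Branch groups},
Handbook of Algebra, Vol.~3, North-Holland, Amsterdam, 2003, 989--1112.

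\bibitem{BS}
A.~Bishop and E.~Schesler,
\emph{A branch group with unsolvable conjugacy problem},
arXiv:2509.12161 (2025).

\bibitem{Dehn}
M.~Dehn,
\emph{\"Uber unendliche diskontinuierliche Gruppen},
Math. Ann. \textbf{71} (1911), 116--144.

\bibitem{Grigorchuk}
R.\,I.~Grigorchuk,
\emph{Degrees of growth of finitely generated groups and the theory of invariant means},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem{GW}
R.\,I.~Grigorchuk and J.\,S.~Wilson,
\emph{The conjugacy problem for certain branch groups},
Proc. Steklov Inst. Math. \textbf{231} (2000), 204--219.

\bibitem{KS}
S.~Kionke and E.~Schesler,
\emph{Realizing residually finite groups as subgroups of branch groups},
arXiv:2212.07165 (2022).

\bibitem{Leonov}
Yu.\,G.~Leonov,
\emph{The conjugacy problem in a class of $2$-groups},
Mat. Zametki \textbf{64} (1998), 573--583.

\bibitem{McKinsey}
J.\,C.\,C.~McKinsey,
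\emph{The decision problem for some classes of sentences without quantifiers},
J. Symbolic Logic \textbf{8} (1943), 61--76.

\bibitem{Miller}
C.\,F.~Miller~III,
\emph{On group-theoretic decision problems and their classification},
Annals of Mathematics Studies, No.~68, Princeton University Press, 1971.

\bibitem{Neumann}
P.\,M.~Neumann,
\emph{Some questions of Edjvet and Pride about infinite groups},
Illinois J. Math. \textbf{30} (1986), 301--316.

\bibitem{Petschick}
J.\,M.~Petschick,
\emph{Branch groups with many maximal subgroups},
arXiv:2509.09280 (2025).

\bibitem{Rauzy}
E.~Rauzy,
\emph{Obstruction to a Higman embedding theorem for residually finite groups with solvable word problem},
arXiv:2002.02540 (2020).

\bibitem{Rozhkov}
A.\,V.~Rozhkov,
\emph{Conjugacy problem in an automorphism group of an infinite tree},
Mat. Zametki \textbf{64} (1998), 592--597.

\bibitem{Segal}
D.~Segal,
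\emph{The finite images of finitely generated groups},
Proc. London Math. Soc. (3) \textbf{82} (2001), 597--613.

\bibitem{Wilson}
J.\,S.~Wilson,
\emph{On just infinite abstract and profinite groups},
New horizons in pro-$p$ groups, Progr. Math., Vol.~184, Birkh\"auser, Boston, 2000, 181--203.

\bibitem{WZ}
J.\,S.~Wilson and P.\,A.~Zalesskii,
\emph{Conjugacy separability of certain torsion groups},
Arch. Math. (Basel) \textbf{68} (1997), 441--449.

\end{thebibliography}

\end{document}
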